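# The minimax error of differentially private top-$k$ selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the optimal error of $(\varepsilon,\delta)$-differentially private top-$k$ selection for all $n$, $k\le d/2$, $\varepsilon\le1$ and $\delta\le1/2$. The lower bound of Bafna and Ullman and the empirical lower bound of Steinke and Ullman are special cases. The new lower bound encodes fingerprinting data in unary. This gives the factor $\sqrt{\log(1/\delta)}$ with no assumption relating $\delta$ to $n$ or $d$. The matching algorithm improves on the iterated exponential mechanism. We also obtain the optimal error for one-way marginals over the same range of $\varepsilon$ and $\delta$.

## 1. Introduction

A dataset is a matrix $X\in\{\pm1\}^{n\times d}$, with column sums $s_j$ and marginals $q_j=s_j/n$. Write $q_{(1)}\ge\dots\ge q_{(d)}$ for the sorted marginals, and similarly $s_{(i)}$. A mechanism $M$ is $(\varepsilon,\delta)$-DP if
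$$\Pr[M(X)\in O]\le e^\varepsilon\Pr[M(X')\in O]+\delta$$
for every set $O$ of outputs and all $X,X'$ differing in one row.

A top-$k$ mechanism outputs a set $S\subseteq[d]$ of size $k$. Three losses have been studied, in [BU17], [SU17] and [CLNSS23] respectively:
$$\mathrm{err}=q_{(k)}-\min_{j\in S}q_j,\qquad \mathrm{avg}=\frac1k\Big(\sum_{i\le k}q_{(i)}-\sum_{j\in S}q_j\Big),\qquad \mathrm{gap}=\Big(\max_{j\notin S}q_j-\min_{j\in S}q_j\Big)_+ .$$
Both err and avg are at most gap. Throughout, $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants only.

### Previous results

* Bafna and Ullman [BU17] treat constant $\varepsilon,\delta$ and $k=d^{o(1)}$. They rule out $\mathrm{err}\le c\sqrt{\log(d)/n}$ for some $n=\Theta(k\log d)$.
* Steinke and Ullman [SU17] show that small constant avg requires $n\gtrsim\sqrt k\log(d/k)$ under $(1,1/(nd))$-DP. They remark that generic reductions [BUV14, SU16] give the dependence on the other parameters in many cases.
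* The standard upper bound is $\mathrm{gap}\lesssim\min\{k,\sqrt{k\log(1/\delta)}\}\log(d)/(\varepsilon n)$, by iterating the exponential mechanism [MT07, DR19]. Cohen et al. [CLNSS23] improve its dependence on the failure probability.
* For releasing all $d$ marginals, error $\sqrt{d\log(1/\delta)}/(\varepsilon n)$ is achievable in $\ell_\infty$ [GKM21, DK22]. The matching lower bound [SU16] assumes $\delta\le n^{-1-\Omega(1)}$, as does its statistical version in the corrected edition of [CWZ].
* For dense problems, it is known that $\alpha$-accuracy allows about $1/\alpha^2$ individuals to be traced [DSSUV15, ADHLR24, VHADLR25].

### New results

For $1\le r\le d$ define
$$L_r=\ln\frac{ed}{r},\qquad \Lambda=\ln\Big(e+\frac\varepsilon\delta\Big),\qquad \kappa(r)=\frac{\min\{r,\sqrt{r\Lambda}\}}{\varepsilon+\delta}.$$
Also put
$$L=L_k,\qquad \rho=\frac{n(\varepsilon+\delta)^2}{\delta\Lambda},\qquad L^*=L+\ln\Big(1+\frac d\rho\Big).$$
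If $\delta=0$, then $\Lambda=\infty$, and terms with $\delta$ in a denominator are omitted from minima.

**Theorem 1.** Let $n\ge1$, $1\le k\le d/2$, $0\le\varepsilon\le1$, $0\le\delta\le1/2$ and $\varepsilon+\delta>0$. For a loss $\ell$, let $\alpha_\ell=\inf_M\max_X\mathbb E\,\ell$, where $M$ ranges over $(\varepsilon,\delta)$-DP top-$k$ mechanisms. Then
$$\alpha_{\rm avg}\asymp\Phi:=\min\Big\{1,\ \frac{L\,\kappa(k)}n,\ \sqrt{\frac{L}{\delta n}}\Big\},$$
$$\alpha_{\rm err}\asymp\alpha_{\rm gap}\asymp\Psi:=\min\Big\{1,\ \frac{L\,\kappa(k)}n,\ \sqrt{\frac{L^*}{\delta n}}\Big\}.$$
The upper bounds are attained in polynomial time. The lower bounds also apply to any loss bound that a mechanism guarantees with probability $0.99$ on every dataset.

**Theorem 2.** Let $d\ge2$, with $n,\varepsilon,\delta$ as above. For privately releasing an estimate $\hat q$ of all marginals, the minimax values of $\mathbb E\|\hat q-q\|_1/d$ and $\mathbb E\|\hat q-q\|_\infty$ have the orders of $\Phi$ and $\Psi$ respectively, evaluated at $k=d$.

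In the setting of [BU17], Theorem 1 says the following. For $n\ge L$ and a small constant $c$, the sample size necessary and sufficient for error $c\sqrt{L/n}$ has order
$$\frac{\min\{k^2,\,k\Lambda\}\,\ln(ed/k)}{(\varepsilon+\delta)^2}.$$
Their main theorem corresponds to constant $\varepsilon,\delta$ and $k=d^{o(1)}$.

When $\delta$ is polynomially small in $nd$, the lower bound is what the remark in [SU17] anticipates. To my knowledge, the following are new.

1. **The factor $\sqrt\Lambda$ is necessary all the way to the point where subsampling becomes better.** For example, take $\varepsilon=1$, $\delta=1/n$ and $k\ge\ln n$. Small constant error then needs $n\gtrsim\sqrt{k\ln n}\,\ln(ed/k)$. This lies outside the range of [SU16] even for one-way marginals.
2. **The large-$\delta$ regime is determined, including its logarithms.** The losses separate there. For $\varepsilon=1$, $\delta=1/2$ and $d=2k=2n^2$, we get $\alpha_{\rm avg}\asymp1/\sqrt n$ but $\alpha_{\rm err}\asymp\sqrt{\ln(n)/n}$.
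3. **The upper bound for err and gap has $\ln(ed/k)$ in place of $\ln d$.**

The constants are not optimized, and the ranges $\varepsilon>1$ and $\delta>1/2$ are not treated.

### The main idea

The usual way to gain a factor $\sqrt t$ in a lower bound is to repeat each row $t$ times [SU16]. Group privacy then bounds the probability that a block of rows is exposed by about $e^t\delta$. This is useful only if $\delta$ is very small.

We instead let each block of $t$ rows store, in each column, a number from $\{0,\dots,t\}$ in unary. The block's fingerprinting score becomes a sum of $t$ scores, each centered under resampling a *single* row. The exposure probability drops to $4t\delta$, and the gain $\sqrt t$ survives.

## 2. Tools

**Hoeffding's inequality.** Let $Y$ be a sum of $m$ independent centered variables, each in an interval of length 2. Then $\Pr[Y\ge z]\le e^{-z^2/2m}$ for $z\ge0$, and $\mathbb E e^{Y^2/4m}\le\sqrt2$.

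**Many successes.** If each of $d$ independent events has probability at least $32k/d=32e^{1-L}$, then at least $k$ occur with probability at least $1-e^{-4}>0.98$. This follows from the Chernoff bound.

**Anticoncentration** ([LT91, Lemma 8.1], also used in [BU17]). There is an absolute constant $K\ge1$ with the following property. For $K/\sqrt m\le\nu\le1/K$, the mean of $m$ independent uniform signs is at least $\nu$ with probability at least $e^{-1.01\nu^2m/2}$.

**Group privacy.** If $M$ is $(\varepsilon,\delta)$-DP and $X,X'$ differ in at most $t$ rows, then
$$\Pr[M(X)\in O]\le e^{t\varepsilon}\Pr[M(X')\in O]+\delta\sum_{i=0}^{t-1}e^{i\varepsilon}.\tag{1}$$
By averaging, (1) also holds when $(X,X',O)$ is random and independent of the coins of $M$.

**Order statistics.** For $\xi\in\mathbb R^d$, let $N_h(\xi)$ be the mean of the $h$ largest values $|\xi_j|$. Fewer than $h$ coordinates have $|\xi_j|>N_h(\xi)$. For convex $\varphi\ge0$ and random $\xi$, Jensen's inequality gives
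$$\varphi(\mathbb EN_h(\xi))\le\frac1h\sum_j\mathbb E\varphi(|\xi_j|).\tag{2}$$
A standard Gumbel variable has $\mathbb Ee^{|\xi|/2}\le\Gamma(1/2)+\Gamma(3/2)<e$, and a standard Laplace variable has $\mathbb Ee^{|\xi|/2}=2$. So a vector of either kind satisfies
$$\mathbb EN_h(\xi)\le2L_h.\tag{3}$$

**Lemma 3.** An adaptive composition of $(\eta_i,0)$-DP mechanisms is $(\varepsilon,\delta)$-DP if either $\sum\eta_i\le\varepsilon$ or $\sum\eta_i^2\le(\varepsilon+\delta)^2/(16\Lambda)$.

*Proof.* The first case is basic composition. In the second we may assume $\delta>0$. By [BS16], the privacy loss $Z$ satisfies $\mathbb Ee^{\lambda Z}\le\exp(\tfrac12\lambda(\lambda+1)\sum\eta_i^2)$ for all $\lambda>0$. Take $\lambda=4\Lambda/(\varepsilon+\delta)\ge1$, so that $\mathbb Ee^{\lambda Z}\le e^\Lambda$. The additive privacy parameter at $\varepsilon$ is
$$\mathbb E(1-e^{\varepsilon-Z})_+\le\mathbb E(Z-\varepsilon)_+\le\frac{\mathbb Ee^{\lambda(Z-\varepsilon)}}{e\lambda}\le\frac{\varepsilon+\delta}{4e}\,e^{\Lambda-\lambda\varepsilon}.$$
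If $\delta\le\varepsilon$, the last exponential is at most $e^{-\Lambda}\le\delta/\varepsilon$. If $\delta>\varepsilon$, it is at most $e+1$. In both cases the bound is at most $\delta$. ∎

Finally, for $\delta>0$ the definitions and the inequality $\Lambda\le1+\varepsilon/\delta$ give
$$\rho\ge\delta n\Lambda,\qquad \frac{\kappa(r)}n\le\sqrt{\frac r{\rho\,\delta n}},\quad\text{with equality in the latter if }r\ge\Lambda.\tag{4}$$

## 3. The upper bounds

We repair an initial set in rounds of geometrically decreasing size. Iterated correction was used for query release in [GZ21, GKM21], following [SU16].

For $w\ge0$, call a $k$-set $S$ **$(w,r)$-sorted** if there is a set $E$ of at most $r$ columns such that $s_j\le s_{j'}+w$ for all $j\notin S\cup E$ and $j'\in S\setminus E$. Every $k$-set is $(0,k)$-sorted. A $(w,0)$-sorted set has $\mathrm{gap}\le w/n$.

**Lemma 4.** For $1\le r\le k$ there is an $(\varepsilon,\delta)$-DP algorithm that takes a public $k$-set $S$ and has the following guarantee. If $S$ is $(w,r)$-sorted, the output satisfies $n\,\mathbb E\,\mathrm{gap}\le w+O(L_r\kappa(r))$.

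*Proof.* Put
$$\eta=\max\Big\{\frac\varepsilon{10r},\frac{\varepsilon+\delta}{16\sqrt{r\Lambda}}\Big\},\qquad r_i=\lfloor r/2^i\rfloor,\qquad \eta_i=2^{i/4}\eta .$$
We have $1/\eta\lesssim\kappa(r)$. This is immediate if $\delta\le\varepsilon$, and follows from $\Lambda\le2$ otherwise.

For $i=0,1,\dots$, while $r_i\ge1$, let $m=\min\{2r_i,d-k\}$. Draw fresh vectors $\xi,\xi'\in\mathbb R^d$ of independent Gumbel variables of scale $4/\eta_i$, and perform two steps.

1. Add to $S$ the $m$ columns outside $S$ with the largest $s_j+\xi_j$.
2. Remove from the enlarged set its $m$ columns with the largest $-s_j+\xi'_j$.

*Privacy.* Taking the top $m$ after Gumbel perturbation is equivalent to $m$ successive runs of the exponential mechanism without replacement [DR19]. The scores have sensitivity 2, so each run is $(\eta_i,0)$-DP. Round $i$ uses at most $4r_i$ runs. Since $\sum_i4r_i\eta_i\le10r\eta$ and $\sum_i4r_i\eta_i^2\le16r\eta^2$, Lemma 3 applies.

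*One round.* Suppose $S$ is $(w,r_i)$-sorted with exceptional set $E$, and let $S'$ be the new set. Put $h=\lfloor r_i/4\rfloor+1$, $\Delta=N_h(\xi)$ and $\Delta'=N_h(\xi')$. Let
$$E'=\{j:|\xi_j|>\Delta\text{ or }|\xi'_j|>\Delta'\}.$$
Then $|E'|\le2\lfloor r_i/4\rfloor\le r_{i+1}$. We claim that $S'$ is $(w+2\Delta+2\Delta',r_{i+1})$-sorted with exceptional set $E'$.

Take $j\notin S'\cup E'$ and $j'\in S'\setminus E'$. If $j$ was removed in step 2, then $s_j\le s_{j'}+2\Delta'$.

Otherwise $j$ lies outside the enlarged set, which forces $m=2r_i>|E\cup E'|$. Choose an added column $p$ and a removed column $p'$, both outside $E\cup E'$. Then $s_{p'}\le s_{j'}+2\Delta'$. If $p'$ was added in step 1, then $s_j\le s_{p'}+2\Delta$. If instead $p'\in S$, then $s_j\le s_p+2\Delta\le s_{p'}+w+2\Delta$. This proves the claim.

*All rounds.* The final set has no exceptions. In round $i$ we have $h>r/2^{i+2}$. By (3), the expected total increase in $w$ is at most
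$$\sum_{i\ge0}\frac{32(L_r+i+2)}{2^{i/4}\eta}\lesssim L_r\kappa(r).\qquad∎$$

**Proof of the upper bounds in Theorem 1.** All losses are at most 2. Lemma 4 with $r=k$ and any initial set gives $\mathbb E\,\mathrm{gap}\lesssim L\kappa(k)/n$. It remains to attain the third terms of $\Phi$ and $\Psi$. In each case we may assume the term is at most $1/2$, so $\delta n\ge4$.

Sample $m=\lfloor\delta n/2\rfloor$ rows with replacement and let $\hat q$ be their mean. This is $(0,\delta/2)$-DP, since any given row is used with probability at most $\delta/2$. By (2) with $\varphi(x)=e^{mx^2/4}$,
$$\mathbb EN_r(\hat q-q)\le2\sqrt{L_r/m}\lesssim\sqrt{L_r/(\delta n)}.\tag{5}$$
Let $S$ be the top $k$ columns of $\hat q$. It has $\mathrm{avg}\le2N_k(\hat q-q)$, which completes the bound for avg.

For gap, our assumption and (4) give $\rho\ge\delta n\ge4L^*$. Take $r=\min\{k,\lfloor\rho/L^*\rfloor\}\ge1$. Then
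$$L_r\le\max\{L,\ln(2edL^*/\rho)\}\lesssim L^*.$$
The set $S$ is $(2nN_r(\hat q-q),r)$-sorted. Apply Lemma 4 to it with privacy parameters $(\varepsilon,\delta/2)$, which changes $\kappa$ by at most a constant factor. The composition is $(\varepsilon,\delta)$-DP. By (4) and (5),
$$\mathbb E\,\mathrm{gap}\lesssim\sqrt{\frac{L_r}{\delta n}}+L_r\sqrt{\frac r{\rho\,\delta n}}\lesssim\sqrt{\frac{L^*}{\delta n}}.\qquad∎$$

## 4. The lower bound for $\varepsilon=1$

Call a top-$k$ mechanism **$A$-accurate** if, on every dataset, with probability at least $0.99$, at most $k/100$ of its output columns have $s_j<s_{(k)}-A$.

Fix an absolute integer $C_0$ such that $d\ge C_0k$ implies $L\ge\max\{1000,K^2\}$. Throughout this section, $d\ge C_0k$, and $M$ is $A$-accurate and $(1,\delta)$-DP with $\delta\le1/2$.

**Proposition 5.** $A\gtrsim\min\{n,\ kL,\ L\sqrt{k\ln(1/\delta)},\ \sqrt{nL/\delta}\}$.

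We may run $M$ on fewer than $n$ rows by filling the remaining rows with $+1$. This shifts all column sums equally, so it preserves both privacy and $A$-accuracy.

### 4.1 Uniform data

Two lemmas cover the boundary regimes. They use uniform data and inner-product scores, as in [BU17].

**Lemma 6.** $A\gtrsim\min\{n,L\}$.

*Proof.* Use $G=\min\{n,\lfloor\log_2(d/(32k))\rfloor\}\asymp\min\{n,L\}$ uniform rows. With probability at least $0.98$, at least $k$ columns are all $+1$. Let $J$ be a uniform element of $M(X)$. Then $s_J\ge G-A$ with probability at least $0.96$. So the expected fraction of $-1$ entries in column $J$ is at most $0.04+A/(2G)$.

Let $p_i=\Pr[X_{iJ}=-1]$. Negating row $i$ preserves the law of $X$, so privacy gives $1-p_i\le ep_i+1/2$. Hence $p_i>0.13$ for every $i$, and $A\ge0.18G$. ∎

**Lemma 7.** $A\gtrsim\min\{n,L\sqrt k,\sqrt{nL}\}$.

*Proof.* Let $G=\lfloor\min\{n,kL/2000\}\rfloor$. If $G<2K^2L$, then $n\lesssim L$ or $k\lesssim1$, and Lemma 6 suffices.

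Otherwise use $G$ uniform rows, and put $w=\sqrt{2GL}$ and $S=M(X)$. It suffices to refute $A\le w/100$. Consider four events.

* **(a)** $s_{(k)}\ge0.99w$. By anticoncentration, each column reaches $0.99w$ with probability at least $e^{-0.99L}\ge32e^{1-L}$. So (a) fails with probability at most $0.02$.
* **(b)** The accuracy guarantee holds. This fails with probability at most $0.01$.
* **(c)** For every row set $I$ and every column set $T$ with $|T|\le k$, we have $|\sum_{I\times T}X_{ij}|\le\sqrt{2.02\,|I||T|\,kL}$. There are at most $2^Ge^{kL}$ such pairs. So (c) fails with probability at most $2^{G+1}e^{-0.01kL}\le0.01$.
* **(d)** The set $I^*=\{i:\sum_{j\in S}X_{ij}>4\sqrt k\}$ has size at most $0.6G$. Resampling row $i$ and applying privacy and Hoeffding gives $\Pr[i\in I^*]\le e\cdot e^{-8}+1/2<0.501$. By Markov's inequality, (d) fails with probability at most $0.835$.

With positive probability all four hold. By (a) and (b), at least $0.99k$ output columns have $s_j\ge0.98w$. Applying (c) to the remaining output columns gives
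$$\sum_{j\in S}s_j\ge(0.99\cdot0.98-\sqrt{0.0101})\,kw>0.86\,kw.$$
On the other hand, (c), (d) and $G\le kL/2000$ give
$$\sum_{j\in S}s_j\le\sqrt{0.606}\,kw+4G\sqrt k\le(\sqrt{0.606}+\sqrt{0.004})\,kw<0.85\,kw.$$
This is a contradiction. ∎

### 4.2 Unary fingerprinting

**Lemma 8.** Let $t,G$ be positive integers with $Gt\le n$, and suppose $0<\delta\le e^{-4t}$. Let $a\in(0,1]$ satisfy $Ga^2\ge6400L$. If $A\le Gta/20$, then
$$\frac L4\le4Ga\sqrt{t/k}+\sqrt{20\,Ga^2\,t\delta L}.\tag{6}$$

*Proof.* **The distribution.** For $u\in\{0,\dots,t\}$ put $v(u)=2u/t-1$. For $\theta\in\mathbb R$ let $\pi_\theta(u)\propto e^{\theta v(u)}$, and let $\mu(\theta)$ be the mean of $v$ under $\pi_\theta$. The function $\mu$ is odd and increasing. Under $\pi_0$ we have $\mathbb E_0v^2\ge1/3$, so
$$\mu(a)=\frac{\mathbb E_0[v\sinh(av)]}{\mathbb E_0\cosh(av)}\ge\frac a{3\cosh1}\ge\frac a5.$$

Let $\lambda=L/(2a)$, and draw $\theta_1,\dots,\theta_d$ independently with density $\frac\lambda2e^{-\lambda|\theta|}$. Given $\theta$, draw $u_{gj}\sim\pi_{\theta_j}$ independently for $g\in[G]$ and $j\in[d]$. The dataset has rows indexed by $(g,i)\in[G]\times[t]$, with
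$$X_{(g,i),j}=+1\iff i\le u_{gj}.$$
Thus $s_j=t\sum_gv(u_{gj})$. Define
$$S=M(X),\qquad \xi_{gj}=v(u_{gj})-\mu(\theta_j),\qquad Z_g=\sum_{j\in S}\xi_{gj}.$$
Given $\theta$, the $\xi_{gj}$ are independent and centered, and each lies in an interval of length 2.

**Step 1: accuracy forces a large total score.** We use the fingerprinting identity for exponential families (compare [SU17, KMS22, LT24]). Let $p_j(\theta)=\Pr[j\in S\mid\theta]$. Differentiating the finite sum that defines $p_j$ gives
$$\partial_jp_j(\theta)=\mathbb E\Big[\mathbf 1_{j\in S}\sum_g\xi_{gj}\Bigm|\theta\Big].$$
Both $p_j$ and this derivative are bounded. Integration by parts against the prior therefore gives
$$\mathbb E\sum_gZ_g=\lambda\,\mathbb E\sum_{j\in S}\operatorname{sign}\theta_j.$$

Each column has $s_j\ge Gta/10$ with probability at least
$$\Pr[\theta_j\ge a]\,(1-e^{-Ga^2/200})\ge e^{-L/2}/4\ge32e^{1-L}.$$
So $s_{(k)}\ge Gta/10$ with probability at least $0.98$.

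The expected number of columns with both $\theta_j\le0$ and $s_j\ge Gta/20$ is at most $de^{-Ga^2/800}\le de^{-8L}\le k/1000$. So with probability at least $0.99$ there are at most $k/10$ such columns.

Combining these facts with accuracy, with probability at least $0.96$ at most $0.11k$ output columns have $\theta_j\le0$. Hence
$$\mathbb E\sum_gZ_g\ge\lambda k\,(0.96\cdot0.78-0.04)\ge\frac{kL}{4a}.\tag{7}$$

**Step 2: resampling a block.** Obtain $X'$ by resampling block $g$ given $\theta$. Then $M(X')$ is independent of $(\xi_{gj})_j$ given $\theta$. By (1) and Hoeffding, for $z\ge0$,
$$\Pr[Z_g>z]\le e^{t-z^2/2k}+e^t\delta.\tag{8}$$

**Step 3: resampling one row.** Let $B=2t^2\sqrt{2k\ln(1/\delta)}$. We show that
$$\Pr[Z_g>B]\le4t\delta.\tag{9}$$

For a real $\theta$, let $F_i=\sum_{u\ge i}\pi_\theta(u)(v(u)-\mu(\theta))$, so that $F_0=F_{t+1}=0$. For $i\in[t]$ define
$$h_{i,\theta}(u)=F_i\Big(\frac{\mathbf 1_{u=i}}{\pi_\theta(i)}-\frac{\mathbf 1_{u=i-1}}{\pi_\theta(i-1)}\Big).$$
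These functions have three properties.

* They sum to the score: $\sum_{i=1}^th_{i,\theta}(u)=(F_u-F_{u+1})/\pi_\theta(u)=v(u)-\mu(\theta)$.
* The function $h_{i,\theta}$ vanishes outside $\{i-1,i\}$, and has mean zero under $\pi_\theta$ conditioned on that pair.
* They satisfy $|h_{i,\theta}|\le2t$. Indeed, if $\theta\le0$ then $\pi_\theta$ is nonincreasing, so $|F_i|\le2t\pi_\theta(i)\le2t\pi_\theta(i-1)$. If $\theta>0$, write $-F_i$ as the sum over $u<i$ to get $|F_i|\le2t\pi_\theta(i-1)\le2t\pi_\theta(i)$.

By the first property, $Z_g=\sum_{i=1}^tY_i$, where $Y_i=\sum_{j\in S}h_{i,\theta_j}(u_{gj})$.

Fix $i$, and condition on $\theta$ and on all rows except $(g,i)$. In column $j$, this either determines $u_{gj}$ as a value outside $\{i-1,i\}$, or reveals exactly that $u_{gj}\in\{i-1,i\}$. The variables $h_{i,\theta_j}(u_{gj})$, for $j\in[d]$, are therefore conditionally independent, centered and bounded by $2t$.

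Resample row $(g,i)$ from its conditional law to obtain a neighboring dataset $X'$. The set $M(X')$ is conditionally independent of these variables. By Hoeffding, their sum over $M(X')$ exceeds $B/t$ with probability at most $\exp(-(B/t)^2/(8t^2k))=\delta$. Privacy gives $\Pr[Y_i>B/t]\le e\delta+\delta\le4\delta$. A union bound over $i$ proves (9).

**Step 4: scores at most $B$.** By (8),
$$\mathbb E[Z_g\mathbf 1_{Z_g\le B}]\le\int_0^B\Pr[Z_g>z]\,dz\le\sqrt{2kt}+\sqrt{\pi k/2}+Be^t\delta.$$
Here we bounded the probability by 1 for $z\le\sqrt{2kt}$. The function $\delta\sqrt{\ln(1/\delta)}$ increases on $(0,e^{-4t}]$, so
$$Be^t\delta\le4\sqrt2\,t^2e^{-3t}\sqrt{kt}\le0.29\sqrt{kt}.$$
Thus
$$\mathbb E\sum_gZ_g\mathbf 1_{Z_g\le B}\le3G\sqrt{kt}.\tag{10}$$

**Step 5: scores above $B$.** A few blocks cannot carry much score, whatever set is selected. (Bounds of this kind are used to count traced individuals in [DSSUV15, ADHLR24].) Put
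$$W=\max_{\emptyset\ne I\subseteq[G],\ |T|=k}\ \frac1{k|I|}\Big(\sum_{I\times T}\xi_{gj}\Big)^2 .$$
By Hoeffding and Jensen, $\mathbb EW\le4\ln(\sqrt2\cdot2^Ge^{kL})\le5(G+kL)$.

Let $I^*=\{g:Z_g>B\}$. By (9), $\mathbb E|I^*|\le4Gt\delta$. Cauchy–Schwarz and $20\delta\le1$ give
$$\mathbb E\sum_{g\in I^*}Z_g\le\mathbb E\sqrt{k|I^*|W}\le\sqrt{20kGt\delta(G+kL)}\le G\sqrt{kt}+k\sqrt{20Gt\delta L}.\tag{11}$$

Combining (7), (10) and (11), and multiplying by $a/k$, gives (6). ∎

### 4.3 Proof of Proposition 5

For $\delta>10^{-9}$, Lemma 7 suffices. The case $\delta=0$ follows by letting $\delta\downarrow0$. So assume $0<\delta\le10^{-9}$, and put
$$t=\Big\lfloor\min\Big\{\frac{\ln(1/\delta)}4,\ \frac k{10^{13}},\ \frac n{10^{13}L}\Big\}\Big\rfloor .$$
If $t=0$, then $k\lesssim1$ or $n\lesssim L$, and Lemma 6 suffices. Otherwise $\delta\le e^{-4t}$ and $t\delta\le10^{-8}$. Set
$$y=\frac{\min\{n,\ L\sqrt{kt},\ \sqrt{nL/\delta}\}}{100\,t},\qquad G=\Big\lfloor\min\Big\{\frac nt,\ \frac{y^2}{6400L}\Big\}\Big\rfloor,\qquad a=\frac yG.$$

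Each of the three terms in the numerator of $y$ is at least $\sqrt{10^{13}}\,tL$, so $y\ge12800L$. The minimum defining $G$ is therefore at least $2y$, and $G$ is at least half that minimum. It follows that $a\le1$, that $Gt\le n$, and that
$$6400L\le Ga^2\le\max\Big\{\frac{2ty^2}n,\ 12800L\Big\}\le\frac{2L}{10^4\,t\delta}.$$

Since $Ga=y\le L\sqrt{k/t}/100$, the right side of (6) is at most $(0.04+\sqrt{0.004})L<L/4$. So Lemma 8 forces
$$A>\frac{ty}{20}=\frac1{2000}\min\{n,\ L\sqrt{kt},\ \sqrt{nL/\delta}\}.$$
Finally, $L\sqrt{kt}\gtrsim\min\{L\sqrt{k\ln(1/\delta)},\ kL,\ \sqrt{nkL}\}$, and $\sqrt{nkL}\ge\min\{n,kL\}$. ∎

## 5. The lower bounds in Theorem 1

For $1\le r\le k$ write
$$\Phi_r=\min\{1,\ L_r\kappa(r)/n,\ \sqrt{L_r/(\delta n)}\},$$
so that $\Phi_k=\Phi$.

**General $\varepsilon$.** We use the standard repetition argument [BUV14, SU16]. Put
$$b=\max\Big\{1,\Big\lfloor\frac1{6(\varepsilon+\delta)}\Big\rfloor\Big\}\asymp\frac1{\varepsilon+\delta},\qquad\delta'=\min\{1/2,\ 3b\delta\}.$$
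By (1), an $(\varepsilon,\delta)$-DP mechanism is $(1,\delta')$-DP with respect to changes of up to $b$ rows. Since $b\varepsilon\le1$ and $\delta'\le1/2$, we have $\ln(1/\delta')\gtrsim\Lambda$.

Suppose $d\ge C_0k$ and the mechanism is $A$-accurate. If $n\ge b$, repeating each input row $b$ times gives a $(1,\delta')$-DP, $(A/b)$-accurate mechanism on $\lfloor n/b\rfloor$ rows. Proposition 5 yields
$$A\gtrsim\min\{n,\ bkL,\ bL\sqrt{k\Lambda},\ \sqrt{nL/\delta}\}\asymp n\Phi_k.\tag{12}$$
If $n<b$, repeat a single row $n$ times. Lemma 6 gives $A\gtrsim n$, so (12) holds again.

**General $k\le d/2$.** Suppose that, on every dataset, an $(\varepsilon,\delta)$-DP mechanism $M$ has loss at most $\alpha$ with probability at least $0.99$. We claim that
$$\alpha\gtrsim\Phi_k\ \text{ for avg},\qquad\qquad\alpha\gtrsim\max_{r\le k}\Phi_r\ \text{ for err}.\tag{13}$$

First let $d\ge2C_0$. Given $r\le k$, put $k'=\max\{1,\lfloor r/C_0\rfloor\}$ and $d'=d-k+k'$. Then $d'\ge C_0k'$, $k'\asymp r$ and $\ln(ed'/k')\gtrsim L_r$.

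Define a top-$k'$ mechanism on $d'$ columns as follows. Append $k-k'$ columns of $+1$, run $M$, and return the first $k'$ original columns in its output. The $k$-th largest sum after padding equals the $k'$-th largest sum before padding.

For err, the new mechanism is $\alpha n$-accurate, so (12) gives $\alpha\gtrsim\Phi_r$.

For avg, take $r=k$. Comparing the $i$-th largest output column with $q_{(i)}$ shows that
$$\sum_{j\in S}(q_{(k)}-q_j)_+\le k\cdot\mathrm{avg}.$$
So the new mechanism is $(100k\alpha n/k')$-accurate, and (12) gives $\alpha\gtrsim\Phi_k$.

Now let $d<2C_0$. Then $\Phi_r\lesssim m/n$ for all $r\le k$, where $m=\min\{n,b\}$. Take disjoint $k$-sets $T_1,T_2$. For $i=1,2$, form a dataset whose first $m$ rows are $+1$ exactly on $T_i$, and whose other rows are all $+1$. If $\alpha<2m/(kn)$, then under either loss $M$ must output $T_i$ on dataset $i$ with probability at least $0.99$. Group privacy would give $0.99\le0.01e+1/2$, which is false. Since $k<C_0$, this proves (13).

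**The closed form.** It remains to show that $\max_{r\le k}\Phi_r\gtrsim\Psi$.

* If $\delta n\le1$, the third terms are inactive and $\Phi_k=\Psi$.
* If $\delta n>1$ and $\rho\ge k$, then $L^*\le2L$, so $\Phi_k\gtrsim\Psi$.
* If $\delta n>1$ and $\rho<k$, take $r=\lceil\rho\rceil\le k$. By (4), $r\ge\rho\ge\Lambda\ge1$ and $L_r\kappa(r)/n\ge\sqrt{L_r/(\delta n)}$. Also $L_r\ge L$, and since $d/\rho>2$ we have $L_r\ge\ln(ed/(2\rho))\ge\frac12\ln(1+d/\rho)$. Thus $L_r\ge L^*/3$, and $\Phi_r\gtrsim\Psi$.

The bound for gap follows from $\mathrm{gap}\ge\mathrm{err}$. The bounds in expectation follow by Markov's inequality. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**Lower bounds.** Take $k=\lfloor d/2\rfloor$. The top $k$ columns of $\hat q$ have $\mathrm{avg}\le\|\hat q-q\|_1/k$ and $\mathrm{gap}\le2\|\hat q-q\|_\infty$. Apply Theorem 1. Replacing $k$ by $d$ changes $\Phi$ and $\Psi$ only by constant factors.

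**Upper bounds.** We adapt Lemma 4, with the same $r_i,\eta_i,h$ and any $1\le r\le d$. Maintain an estimate $\hat s$ with $|\hat s_j-s_j|\le w$ outside a set $E$ of at most $r_i$ columns.

In round $i$, select the $\min\{2r_i,d\}$ columns with the largest $|\hat s_j-s_j|+\xi_j$. For each selected column, reset $\hat s_j=s_j+\xi'_j$. Here $\xi$ is Gumbel and $\xi'$ is Laplace, both of scale $4/\eta_i$. A round again consists of at most $4r_i$ mechanisms, each $(\eta_i,0)$-DP, so the privacy proof is unchanged.

Define $\Delta,\Delta',E'$ as before. A selected column outside $E'$ now has error at most $\Delta'$. If some column is unselected, then $2r_i>|E\cup E'|$ columns were selected, and one of them lies outside $E\cup E'$. Comparing with that column shows that every unselected column outside $E'$ has error at most $w+2\Delta$.

So the invariant holds for $r_{i+1}$, with $w$ increased by at most $2\Delta+\Delta'$. By (3), the final estimate satisfies $\mathbb E\|\hat s-s\|_\infty\le w+O(L_r\kappa(r))$.

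Starting from $\hat s=0$, $r=d$ and $w=0$ gives normalized error $O(\kappa(d)/n)$ in both norms. Outputting $0$ gives error at most 1.

For the third terms, we may again assume they are at most $1/2$. The sample mean alone has $\mathbb E\|\hat q-q\|_1/d\lesssim1/\sqrt{\delta n}$, by (5) with $r=d$. For $\ell_\infty$, start the repair from $n$ times the sample mean, with privacy $(\varepsilon,\delta/2)$, $r=\min\{d,\lfloor\rho/L^*\rfloor\}$ and $w=nN_r(\hat q-q)$. The last computation of Section 3 then gives error $O(\sqrt{L^*/(\delta n)})$. ∎

## References

* [ADHLR24] I. Attias, G. K. Dziugaite, M. Haghifam, R. Livni, D. Roy. Information complexity of stochastic convex optimization. ICML 2024.
* [BS16] M. Bun, T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. TCC 2016.
* [BU17] M. Bafna, J. Ullman. The price of selection in differential privacy. COLT 2017; arXiv:1702.02970.
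* [BUV14] M. Bun, J. Ullman, S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. STOC 2014.
* [CLNSS23] E. Cohen, X. Lyu, J. Nelson, T. Sarlós, U. Stemmer. Generalized private selection and testing with high confidence. arXiv:2211.12063.
* [CWZ] T. T. Cai, Y. Wang, L. Zhang. The cost of privacy. arXiv:1902.04495, corrected version.
* [DK22] Y. Dagan, G. Kur. A bounded-noise mechanism for differential privacy. COLT 2022.
* [DR19] D. Durfee, R. Rogers. Practical differentially private top-$k$ selection with pay-what-you-get composition. arXiv:1905.04273.
* [DSSUV15] C. Dwork, A. Smith, T. Steinke, J. Ullman, S. Vadhan. Robust traceability from trace amounts. FOCS 2015.
* [GKM21] B. Ghazi, R. Kumar, P. Manurangsi. On avoiding the union bound when answering multiple differentially private queries. arXiv:2012.09116.
* [GZ21] A. Ganesh, J. Zhao. Privately answering counting queries with generalized Gaussian mechanisms. FORC 2021.
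* [KMS22] G. Kamath, A. Mouzakis, V. Singhal. New lower bounds for private estimation and a generalized fingerprinting lemma. arXiv:2205.08532.
* [LT91] M. Ledoux, M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.
* [LT24] X. Lyu, K. Talwar. Fingerprinting codes meet geometry. arXiv:2412.14396.
* [MT07] F. McSherry, K. Talwar. Mechanism design via differential privacy. FOCS 2007.
* [SU16] T. Steinke, J. Ullman. Between pure and approximate differential privacy. arXiv:1501.06095.
* [SU17] T. Steinke, J. Ullman. Tight lower bounds for differentially private selection. FOCS 2017; arXiv:1704.03024.
* [VHADLR25] S. Voitovych, M. Haghifam, I. Attias, G. K. Dziugaite, R. Livni, D. Roy. On traceability in $\ell_p$ stochastic convex optimization. arXiv:2502.17384.
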